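\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\score}{score}
\DeclareMathOperator{\cost}{cost}

\title{Paths, Cycles and Intractability:\\
A Short Hardness Proof for the $(j,k)$-Kemeny Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $(j,k)$-Kemeny rule turns ballots with $j$ indifference classes into an
outcome with $k$ classes. Zwicker located the onset of its intractability at
$j=k=3$. His central theorem says that the underlying problem on weighted
tournaments, \emph{max $k$-OP}, is $\mathit{NP}$-complete for each $k\geq 3$,
both in the purely cyclic case and in the transitive case. We prove this
theorem, for both cases and every $k\geq3$, from a single unweighted digraph.
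It encodes \emph{vertex cover}, using one source-to-sink path for each vertex
and one for each edge. The digraph is acyclic, which gives the transitive case.
Closing its paths into cycles gives the purely cyclic case.
\end{abstract}

\section{Introduction}\label{sec:intro}

Kemeny rankings have been known to be $\mathit{NP}$-hard to compute since the
work of \citet{BTT}, and \citet{HSV} determined the exact complexity of the
winner problem. \citet{Z} placed Kemeny's rule in a two-parameter family, the
$(j,k)$-Kemeny rules, whose other members include approval voting, plurality
voting and the Borda count. These rules all maximize the same objective, the
score of an ordered partition of a weighted tournament into $k$ pieces. The
associated decision problem is called \emph{max $k$-OP}, and Table~\ref{tab}
lists Zwicker's results about it.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|}
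\hline
\textbf{Case of \emph{max $k$-OP}} & \textbf{Complexity} & \textbf{Method used here}\\
\hline\hline
Purely cyclic, $k\geq3$ & $\mathit{NP}$-complete & paths closed into cycles (Theorem 1.1)\\
\hline
Transitive, $k\geq3$ & $\mathit{NP}$-complete & the same paths, left open (Theorem 1.2)\\
\hline
Purely acyclic, any $k$ & $P$ & sorting, dynamic programming (Theorem 2.1)\\
\hline
$k=2$ & $P$ & sorting (Theorem 2.2)\\
\hline
\end{tabular}
\caption{The classification of \citet{Z}.}\label{tab}
\end{table}

Why should the two hard cases need separate proofs? In the only earlier
treatment we know of, \citet{Z} gives two constructions for $k=3$. The first,
which is short, starts from \emph{max $3$-cut} and replaces each edge by a
four-cycle. The second starts from \emph{max cut}, replaces each vertex by four
vertices joined by heavy arcs, and attaches two more vertices and four lighter
arcs for each edge. Each construction is then extended to larger $k$ by an
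argument of its own.\footnote{The extension of the first construction needs
repair. It relies on the claim that a four-cycle of unit weights scores at most
$1$ for every $k\geq3$. When $k\geq4$, however, the cycle can occupy four
different levels in order and score $3-1=2$. The proof below does not use this
claim.}

We use one construction, with no heavy arcs and no separate step for $k>3$.
Give an arc cost $0$, $1$ or $2$ according as it points down, sideways or up.
A path that is too long to descend through $k$ levels must incur some cost,
and two suitable lengths make this cost count a vertex cover. The only hardness
result we assume is that of \citet{Karp} for \emph{vertex cover}.

Sections~\ref{sec:prelim} and~\ref{sec:decomp} supply definitions.
Section~\ref{sec:main} contains the new proof. It also contains short proofs of
the two easy cases, which follow Zwicker's ideas and are included for
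completeness. Section~\ref{sec:kemeny} transfers the results to elections, and
Section~\ref{sec:connections} discusses sources and related work.

\section{Preliminaries}\label{sec:prelim}

We represent a \emph{weighted tournament} on a finite set $X$ by a function $w$
on $X\times X$ with $w(x,y)=-w(y,x)$. It is \emph{transitive} if $w(x,y)>0$ and
$w(y,z)>0$ together imply $w(x,z)>0$. Our digraphs have no loops but may have
parallel arcs, and $|D|$ is the number of arcs of $D$. A digraph $D$ on $X$
determines the weighted tournament
\[
w_D(x,y)=\#\{\text{arcs } x\to y\}-\#\{\text{arcs } y\to x\}.
\]

For a given $k$, a \emph{placement} is any map $f\colon X\to\{1,\dots,k\}$. We
call $f(x)$ the \emph{level} of $x$, and level $1$ is the top. A placement that
uses every level is an \emph{ordered $k$-partition}, or equivalently a
\emph{$k$-chotomous weak order}. An arc $x\to y$ goes \emph{down} if
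$f(x)<f(y)$, \emph{sideways} if $f(x)=f(y)$, and \emph{up} if $f(x)>f(y)$.

\section{Cyclic and Cocyclic Weights}\label{sec:decomp}

A \emph{basic cycle} is a function $w_D$ for which the arcs of $D$ form a single
directed cycle. A \emph{basic cocycle} is a function $w_D$ for which $D$
consists of one arc from some vertex $a$ to each other vertex. Linear
combinations of basic cycles are called \emph{purely cyclic}, and linear
combinations of basic cocycles are called \emph{purely acyclic}. If $\gamma(a)$
is the coefficient of the basic cocycle at $a$, the latter take the form
\begin{equation}\label{eq:diff}
w(x,y)=\gamma(x)-\gamma(y).
\end{equation}
These two spaces are orthogonal complements \citep[see][]{DPZ}, though our
proofs use only their definitions. Note that a transitive tournament need not
be purely acyclic.

\section{From \emph{Vertex Cover} to Ordered Partitions}\label{sec:main}

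\begin{definition}[\citealp{Z}]
The \emph{score} of a placement $f$ in a weighted tournament $w$ is
\[
\score_w(f)=\sum_{f(x)<f(y)}w(x,y).
\]
Given an integer-valued $w$ and an integer $r$, \emph{max $k$-OP} asks whether
some ordered $k$-partition scores at least $r$.
\end{definition}

\begin{theorem}[\citealp{Z}]\label{thm:hard}
For each $k\geq3$, max $k$-OP is $\mathit{NP}$-complete when restricted to
\begin{enumerate}
\item purely cyclic tournaments, or
\item transitive tournaments.
\end{enumerate}
\end{theorem}

\begin{theorem}[\citealp{Z}]\label{thm:easy}
An ordered $k$-partition of maximum score can be found in polynomial time
\begin{enumerate}
\item if $w$ is purely acyclic, even when $k$ is part of the input, or
\item if $k=2$.
\end{enumerate}
\end{theorem}

We begin with Theorem~\ref{thm:hard}, so fix $k\geq3$. Membership in
$\mathit{NP}$ is clear. A \emph{vertex cover} of a graph $G$ is a set of
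vertices that meets every edge, and $\tau(G)$ is the least size of one. Given
$G$ and an integer $c$, it is $\mathit{NP}$-complete to decide whether
$\tau(G)\leq c$ \citep{Karp}.

Let an arc \emph{cost} $0$ if it goes down, $1$ if it goes sideways, and $2$ if
it goes up. Write $\cost_D(f)$ for the total cost of the arcs of $D$. Each arc
contributes $1$ minus its cost to the score, so
\begin{equation}\label{eq:cost}
\score_{w_D}(f)=|D|-\cost_D(f).
\end{equation}

\begin{definition}\label{def:D}
Let $G=(V,E)$ be a graph with $V=\{1,\dots,n\}$, $n\geq1$, and put $p=|V|+|E|$.
Take two more vertices $s$ and $t$. The digraph $D$ is the arc-disjoint union
of the following $p$ paths, in which each $\bullet$ is a new vertex belonging
to that path alone:
\begin{align*}
P_v&:\quad s\to\underbrace{\bullet\to\cdots\to\bullet}_{k-1\text{ vertices}}
   \to v\to\underbrace{\bullet\to\cdots\to\bullet}_{k-2\text{ vertices}}\to t
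   &&\text{for each }v\in V,\\
Q_{uv}&:\quad s\to u\to\bullet\to v\to
   \underbrace{\bullet\to\cdots\to\bullet}_{k-3\text{ vertices}}\to t
   &&\text{for each }uv\in E,\ u<v.
\end{align*}
The digraph $D^\circ$ consists of $D$ and $p$ \emph{return arcs} $t\to s$.
\end{definition}

For example, when $k=3$ the paths are
$s\to\bullet\to\bullet\to v\to\bullet\to t$ and $s\to u\to\bullet\to v\to t$.
The idea is that a vertex belongs to the cover when it is not on the top level.
The path $P_v$ charges one extra unit if $v$ is in the cover, and $Q_{uv}$
charges one extra unit if neither $u$ nor $v$ is.

\begin{lemma}[Fitting long paths into $k$ levels]\label{lem:paths}
Every placement has $\cost_D\geq 2p+\tau(G)$. Equality holds for some ordered
$k$-partition with $s$ on level $1$ and $t$ on level $k$.
\end{lemma}

\begin{proof}
Let $f$ be a placement. A path with no up arc has at most $k-1$ down arcs. Each
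of our paths has at least $k+1$ arcs, so it has an up arc or two sideways arcs,
and costs at least $2$. In two situations it costs more.
\begin{itemize}
\item \emph{If $f(v)\neq1$, then $P_v$ costs at least $3$.} Suppose $P_v$ costs
$2$. It has $2k-1$ arcs, so without an up arc it would have at least $k\geq3$
sideways arcs. Hence one arc goes up and all the others go down. The up arc
splits the $2k$ vertices into two descending runs of at most $k$ vertices each.
The levels therefore read $1,\dots,k,1,\dots,k$, and $f(v)=1$.
\item \emph{If $f(u)=f(v)=1$, then $Q_{uv}$ costs at least $3$.} The arc
$s\to u$ cannot go down, so it costs at least $1$. The two arcs
$u\to\bullet\to v$ both go sideways, or go down and then up, so they cost $2$.
\end{itemize}
Take each $v$ of the first kind, and one end of each edge $uv$ of the second
kind. This gives a vertex cover, so at least $\tau(G)$ paths cost $3$ or more,
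and the lower bound follows.

For equality, choose a minimum vertex cover. Put its members on level $2$ and
the rest of $V$ on level $1$. Place the other vertices so that the levels along
the paths read
\[
P_v:\ \ 1,2,\dots,k,\ f(v),\ 2,\dots,k;
\qquad
Q_{uv}:\ \ 1,\ f(u),\ f(u)+1,\ f(v),\ 3,\dots,k.
\]
All $k$ levels are used. The path $P_v$ costs $3$ if $v$ is in the cover and
$2$ otherwise. If $f(u)=2$, then $Q_{uv}$ begins $1,2,3,f(v),3$. If $f(u)=1$,
then $f(v)=2$ and it begins $1,1,2,2,3$. Either way it costs $2$. The total is
$2p+\tau(G)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hard}.1]
Each path together with one return arc is a directed cycle. So $D^\circ$ is an
arc-disjoint union of cycles, and $w_{D^\circ}$ is purely cyclic. We claim that
the least cost of an ordered $k$-partition of $D^\circ$ is $4p+\tau(G)$. The
partition in Lemma~\ref{lem:paths} has this cost, as its return arcs go up.

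For the lower bound, start with any placement. \emph{Rotate} it by moving the
vertices of level $1$ to level $k$ and raising all others by one level. Arcs
that leave the old top level change from down to up, arcs that enter it change
from up to down, and no other arc changes cost. A cycle enters a set as often
as it leaves it, so the total cost stays the same. Rotate until $s$ is on
level~$1$.

If $t$ is now also on level $1$, move it to level $k$. Each of the $p$ return
arcs costs one more. Each of the $p$ arcs into $t$ costs at least one less,
since sideways arcs now go down and up arcs no longer go up. So the total cost
does not increase.

In the resulting placement $t$ is below $s$, so the return arcs cost $2p$. The
other arcs cost at least $2p+\tau(G)$ by Lemma~\ref{lem:paths}. This proves the
claim. By \eqref{eq:cost}, $\tau(G)\leq c$ if and only if some ordered
$k$-partition scores at least $|D^\circ|-4p-c$ in $w_{D^\circ}$.
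\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hard}.2]
By Lemma~\ref{lem:paths} and \eqref{eq:cost}, $\tau(G)\leq c$ if and only if
some ordered $k$-partition scores at least $r=|D|-2p-c$ in $w_D$. It remains to
make $w_D$ transitive.

The digraph $D$ is acyclic. Indeed, a cycle would avoid the source $s$ and the
sink $t$, so it would consist of segments $u\to\bullet\to v$, and all of these
have $u<v$. List the vertices of $D$ so that every arc points forward. Let $L$
be the digraph with one forward arc for every pair of vertices, let $b=|L|$,
and put
\[
w'=(2b+1)\,w_D+w_L .
\]
Then $w'(x,y)>0$ exactly when $x$ precedes $y$, so $w'$ is transitive. Scores
in $w_D$ are integers and scores in $w_L$ lie between $-b$ and $b$. Hence
$\score_{w_D}(f)\geq r$ if and only if $\score_{w'}(f)\geq(2b+1)r-b$.
\end{proof}

Both reductions run in polynomial time and produce polynomially bounded
weights. We turn to the easy cases, writing $N=|X|$.

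\begin{proof}[Proof of Theorem \ref{thm:easy}.1]
We may assume $k\leq N$. In \eqref{eq:diff} we can take $\gamma(x)=w(x,x_0)$
for a fixed vertex $x_0$. Then
\[
\score_w(f)=\sum_x\gamma(x)\,
\bigl(\#\{y: f(y)>f(x)\}-\#\{y: f(y)<f(x)\}\bigr).
\]
Once the sizes of the pieces are fixed, the coefficient of $\gamma(x)$ depends
only on the level of $x$, and it decreases from top to bottom. Sort the
vertices so that $\gamma(x_1)\geq\dots\geq\gamma(x_N)$. By the rearrangement
inequality, some optimal partition cuts this list into $k$ consecutive blocks.
The block $x_{a+1},\dots,x_b$ contributes $(N-b-a)\sum_{a<i\leq b}\gamma(x_i)$,
regardless of the other blocks. Dynamic programming over the number of blocks
and the end of the last block finds the best cuts in $O(kN^2)$ arithmetic
operations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:easy}.2]
Let $\beta(x)=\sum_y w(x,y)$ be the Borda score of $x$. An ordered
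$2$-partition with top piece $T$ scores $\sum_{x\in T}\beta(x)$, because pairs
inside $T$ cancel. For each size $1,\dots,N-1$, the best $T$ consists of
vertices with the largest Borda scores. Compare these $N-1$ candidates.
\end{proof}

\section{Consequences for the $(j,k)$-Kemeny Rule}\label{sec:kemeny}

For a profile $\Pi$ of weak orders on $X$, let $w_\Pi(x,y)$ be the number of
ballots that rank $x$ strictly above $y$, minus the number that rank $y$
strictly above $x$.

\begin{definition}[\citealp{Z}]
On a profile $\Pi$ of $j$-chotomous weak orders, the winners of the
\emph{$(j,k)$-Kemeny rule} are the ordered $k$-partitions of maximum score in
$w_\Pi$. In place of $j$ or $k$, the symbol $\mathcal L$ stands for linear
orders, and $2_r$ stands for $2$-chotomous orders with $r$ alternatives on top.
\end{definition}

\begin{theorem}[\citealp{Z}]\label{thm:kemeny}
A $(j,k)$-Kemeny winner can be found in polynomial time if $j$ or $k$ is $2$ or
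$2_r$, or if $w_\Pi$ is purely acyclic. Finding one is $\mathit{NP}$-hard if
$k\geq3$ and either $j\geq3$ or $j=\mathcal L$, even when $w_\Pi$ is required
to be purely cyclic, or required to be transitive.
\end{theorem}

\begin{proof}
The proof of Theorem~\ref{thm:easy}.2 handles outputs of type $2$ or $2_r$. For
other outputs, Theorem~\ref{thm:easy}.1 handles purely acyclic $w_\Pi$, with
$k=N$ for linear orders. If the ballots have two classes, then $w_\Pi$ has the
form \eqref{eq:diff}, where $\gamma(x)$ counts the ballots with $x$ in the top
class.

For hardness, let $w$ be $w_{D^\circ}$ or $w'$. For numerical $j$, we first add
isolated vertices to $G$ so that $N\geq j$; this leaves $\tau(G)$ unchanged.
For $j=\mathcal L$, read $j=N$. For each pair with $w(x,y)>0$, split the other
alternatives into nonempty sets $R_1,\dots,R_{j-2}$, and cast $w(x,y)$ copies
of each of the ballots
\[
\{x\}>\{y\}>R_1>\dots>R_{j-2},
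\qquad
R_{j-2}>\dots>R_1>\{x\}>\{y\}.
\]
These two ballots agree on $x>y$ and cancel on every other pair. So the profile
has $w_\Pi=2w$, and it has polynomial size. The score of any winner reveals the
maximum score in $w$, and hence whether $\tau(G)\leq c$.
\end{proof}

\section{Connections: Earlier Reductions, Related Rules, and Further Questions}
\label{sec:connections}

The theorems above are Zwicker's. What is new is the path system of
Definition~\ref{def:D}, and its use for both hard cases and all $k\geq3$. Three
devices are borrowed from \citet{Z}. The middle vertex of $u\to\bullet\to v$ is
a relative of his ``direction vertices.'' The rotation step rests on his
observation that a cycle crosses a two-piece partition equally often in each
direction, which he used for tractability at $k=2$. He also completed an
acyclic digraph to a transitive tournament by means of relatively small
weights.

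The cancelling ballots in Section~\ref{sec:kemeny} are Zwicker's adaptation of
the method of \citet{McG} and \citet{Debord}. The costs $0,1,2$ are those of
the distance of \citet{KS}. The choice of \emph{vertex cover} as a starting
point echoes the reduction of \citet{Karp} to \emph{feedback arc set}.

Aggregation into a prescribed number of classes has also been studied
algorithmically. \citet{Aledo} give integer programming formulations, and
\citet{Romano} give heuristic and exact methods for the median ranking. In
general their objectives treat ties differently from the score used here.

For linear ballots and linear outcomes, \citet{Peters} and \citet{Madarasi}
recently proved that Kemeny aggregation is hard with only three voters. Our
profiles grow with $G$, so we have not determined how few ballots make
$(3,3)$-Kemeny hard. Likewise, $D^\circ$ uses $|V|+|E|$ cycles, so it does not
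bear on Zwicker's question about tournaments whose cyclic component is built
from only one or two cycles.

\begin{thebibliography}{99}

\bibitem[Aledo et~al.(2025)]{Aledo}
Aledo, J.~A., Dom\'inguez, C., Jaime-Alc\'antara, J.~de~D., and Landete, M.
(2025). An optimization-based approach to ranking aggregation with weak order
outputs. arXiv:2511.19345.

\bibitem[Bartholdi et~al.(1989)]{BTT}
Bartholdi, J., Tovey, C.~A., and Trick, M.~A. (1989). Voting schemes for which
it can be difficult to tell who won the election. \emph{Social Choice and
Welfare}, 6, 157--165.

\bibitem[Debord(1987)]{Debord}
Debord, B. (1987). Caract\'erisation des matrices des pr\'ef\'erences nettes et
m\'ethodes d'agr\'egation associ\'ees. \emph{Math\'ematiques et Sciences
Humaines}, 97, 5--17.

\bibitem[Duddy et~al.(2016)]{DPZ}
Duddy, C., Piggins, A., and Zwicker, W.~S. (2016). Aggregation of binary
evaluations: a Borda-like approach. \emph{Social Choice and Welfare}, 46,
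301--333.

\bibitem[Hemaspaandra et~al.(2005)]{HSV}
Hemaspaandra, E., Spakowski, H., and Vogel, J. (2005). The complexity of Kemeny
elections. \emph{Theoretical Computer Science}, 349, 382--391.

\bibitem[Karp(1972)]{Karp}
Karp, R.~M. (1972). Reducibility among combinatorial problems. In
\emph{Complexity of Computer Computations}, pp.~85--103. Plenum Press.

\bibitem[Kemeny and Snell(1962)]{KS}
Kemeny, J.~G., and Snell, J.~L. (1962). \emph{Mathematical Models in the Social
Sciences}. Ginn.

\bibitem[Madarasi(2026)]{Madarasi}
Madarasi, P. (2026). The complexity of Kemeny aggregation with three rankings.
arXiv:2607.28588.

\bibitem[McGarvey(1953)]{McG}
McGarvey, D.~C. (1953). A theorem on the construction of voting paradoxes.
\emph{Econometrica}, 21, 608--610.

\bibitem[Peters(2026)]{Peters}
Peters, D. (2026). Kemeny rank aggregation is NP-hard for three voters.
arXiv:2607.25540.

\bibitem[Romano et~al.(2026)]{Romano}
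Romano, M., Coraggio, L., Conversano, C., and D'Ambrosio, A. (2026). Kemeny
median rankings with ties under constraints on the buckets. arXiv:2611.28925.

\bibitem[Zwicker(2018)]{Z}
Zwicker, W.~S. (2018). Cycles and intractability in a large class of
aggregation rules. \emph{Journal of Artificial Intelligence Research}, 61,
407--431. arXiv:1608.03999.

\end{thebibliography}

\end{document}
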